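\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A subquadratic algorithm for $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
 We prove that a Kubota--Leopoldt $p$-adic $L$-function can be evaluated modulo $p^n$
 at an arbitrary point of $\Z_p$ in $O(n^{8/5+\eps})$ bit operations.
 The earlier methods take time at least quadratic in $n$.
 We also obtain subquadratic algorithms for its zeros, and for Bernoulli numbers and power sums
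 modulo $p^n$ whose indices have $n$ digits.
 The proofs rest on a formula which expresses a Newton series as a short sum over roots of unity.
\end{abstract}
\textbf{keywords} $p$-adic $L$-function, Newton series, Bernoulli number, bit complexity
%
%
\section{Introduction}
Let $p$ be a prime number, $\chi$ a Dirichlet character and $\omega$ the Teichm\"uller character.
The $p$-adic $L$-function of Kubota and Leopoldt \cite{KL} is the continuous function on
$\Z_p\setminus\{1\}$ determined by
\begin{displaymath}
 L_p(1-k,\chi) = -\bigl(1-\chi\omega^{-k}(p)\,p^{k-1}\bigr)\frac{B_{k,\chi\omega^{-k}}}{k} \quad (k \ge 1).
\end{displaymath}
We fix $p$ and $\chi$, and ask how many bit operations are needed to compute $L_p(s,\chi)$ modulo $p^n$
from the digits of $s \in \Z_p$.

The classical expansion in Bernoulli numbers \cite[Theorem~5.11]{W} requires about $n$ terms
of about $n$ digits each, so it takes $n^{2+o(1)}$ bit operations.
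Computations of these functions, of their zeros and of their analogues for totally real fields
are found in \cite{EM,R,LV}.
Several related problems have subquadratic solutions.
Caruso, Mezzarobba, Takayama and Vaccon \cite{CMTV} evaluate the $p$-adic logarithm, exponential and
polylogarithms in quasi-linear time, by means of their linear differential equations.
Harvey \cite{H} computes the rational number $B_k$ in time $k^{4/3+o(1)}$;
the $p$-adic step of his algorithm is quadratic in the precision.
Recently Johansson \cite{J} obtained the exponent $3/2$ for complex Dirichlet $L$-functions at algebraic points,
using the transformation formula of the theta function.
As far as we know, no exponent smaller than $2$ has been obtained for $L_p(s,\chi)$ at a general point $s$,
even for the $p$-adic zeta function.

Our purpose is to break this quadratic barrier.
We shall prove that, for every $\eps>0$, the value $(s-1)L_p(s,\chi)$ can be computed modulo $p^n$ in
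\begin{displaymath}
 O(n^{8/5+\eps})
\end{displaymath}
bit operations, uniformly in $s \in \Z_p$ (Corollary \ref{cor-L}).
The same bound holds for each derivative, for each zero in $\Z_p$,
and for $B_k$ modulo $p^n$ when $k$ has $O(n)$ digits (Corollaries \ref{cor-zero} and \ref{cor-B}).
The algorithm is deterministic.

Let us describe the method. We write $(X)_j = X(X-1)\cdots(X-j+1)$.
Let $M$ be a positive multiple of $p^3$ and let $a \in \Z_p^{\times}$.
The function $L_p(s,\chi)$ is built from finitely many Newton series
\begin{equation} \label{eq-Z}
 Z(t,a) = \sum_{j=0}^{\infty} B_j \left(\frac{M}{a}\right)^j \binom{t}{j} \quad (t \in \Z_p).
\end{equation}
In Section \ref{sec-newton}, we observe that $Z(t,a)$ is the constant term of $H = xFU$, where
\begin{displaymath}
 F(x) = \sum_{j=0}^{\infty} (t)_j \left(\frac{p}{ax}\right)^j, \quad
 U(x) = \frac{c}{e^{cx}-1}, \quad c = \frac{M}{p}.
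\end{displaymath}
If $p \nmid r$, the mean of $H$ over the $r$-th roots of unity gives $r$ digits of this constant term.
We gain more digits by first applying a polynomial in $\theta = x\,d/dx$. For example,
\begin{displaymath}
 Z(t,a) \equiv \frac{1}{r}\sum_{\zeta^r=1} \left(H - \frac{\theta^2 H}{r^2}\right)(\zeta) \pmod{p^{2r}},
\end{displaymath}
and an operator of order $2D$ gives $r(D+1)$ digits.
Since $F$ and $U$ satisfy differential equations of the first order, all the derivatives can be eliminated.
The result is a formula for $Z(t,a)$ in terms of
\begin{displaymath}
 \sum_{\zeta^r=1} \bigl\{A(\zeta,U(\zeta))\,F(\zeta) - B(\zeta,U(\zeta))\bigr\},
\end{displaymath}
where the polynomials $A$ and $B$ do not depend on $\zeta$ (Theorem \ref{th-formula}).

We take $D$ close to $n/r$.
In Section \ref{sec-values}, we show that the $r$ values $F(\zeta)$ can be computed together
in time almost linear in their total size, although each of them is a sum of $n$ terms.
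If $a$ is fixed and $t$ is regarded as an indeterminate, then $A$ and $B$ have about $D^3$ coefficients of about $D$ bits.
A theorem of Kedlaya and Umans \cite{KU} allows us to evaluate them at all the points in time close to $D^4+rn$.
The choice $r \approx n^{3/5}$ then gives the exponent $8/5$ (Theorem \ref{th-main}).
If $a$ is also a part of the input, we obtain the exponent $5/3$.
This case is applied to power sums in Section \ref{sec-power}.

Our bounds are asymptotic, and we make no claim about the precision at which the algorithm
overtakes the classical one. We do not know whether $8/5$ can be lowered to $3/2$.
%
%
\section{Operations on polynomials} \label{sec-poly}
In this section, we prepare the algorithms on polynomials which are used later.
As in \cite{KU}, we count bit operations on a random access machine.
We write $\tO(T)$ for $O(T(\log T)^{O(1)})$.
Implied constants may depend on everything which is declared to be fixed, in particular on $p$ and $\eps$.
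For the following proposition, see \cite[Chapters~8--10]{GG}, and \cite{BS} for (iii).

\begin{proposition} \label{prop-standard}
 Let $\calR$ be a commutative ring and $\lambda_1,\ldots,\lambda_m \in \calR$.
 For polynomials over $\calR$ of degree less than $m$, each of the following takes $\tO(m)$
 additions, subtractions and multiplications in $\calR$$:$\\
 $(\mathrm{i})$ multiplication, division by a monic polynomial,
 and inversion modulo $X^m$ when the constant term is $1$$;$\\
 $(\mathrm{ii})$ evaluation at $\lambda_1,\ldots,\lambda_m$$;$\\
 $(\mathrm{iii})$ expansion in the Newton basis $\prod_{j=1}^{l}(X-\lambda_j)$ $(0 \le l < m)$.\\
 If the differences $\lambda_i-\lambda_j$ $(i \ne j)$ are units, then
 interpolation at these points takes $\tO(m)$ such operations and $m$ inversions.
\end{proposition}

The next lemma is a case of the transposed algorithms studied in \cite{BS}. We include a proof.

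\begin{lemma} \label{lem-moments}
 Given $u_k, \lambda_k \in \calR$ $(0 \le k < m)$, we can compute all the sums
 \begin{displaymath}
  \sum_{k=0}^{m-1} u_k\, (\lambda_k)_i \quad (0 \le i < m)
 \end{displaymath}
 by $\tO(m)$ additions, subtractions and multiplications in $\calR$.
\end{lemma}
\begin{proof}
 We may assume that $m$ is a power of $2$.
 Let $\Lambda$ be the linear form $P \mapsto \sum_k u_k P(\lambda_k)$ on $\calR[X]$. We have
 \begin{displaymath}
  \sum_{i=0}^{\infty}\Lambda(X^i)T^i = \sum_{k=0}^{m-1} \frac{u_k}{1-\lambda_k T}.
 \end{displaymath}
 Adding the fractions along a balanced binary tree and expanding the result,
 we obtain the moments $\Lambda(X^i)$ $(i<m)$ by $\tO(m)$ operations.

 It remains to pass from the first $m$ moments of a linear form $\Lambda$ to its values at
 $\prod_{0 \le j<i}(X-\mu_j)$ $(i<m)$, for given $\mu_j \in \calR$.
 The values for $i<m/2$ form a problem of the same kind of size $m/2$.
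 So do the other values, for the nodes $\mu_{m/2},\mu_{m/2+1},\ldots$ and the linear form
 \begin{displaymath}
  \Lambda'(P) = \Lambda(P\,\Pi), \quad \Pi = \prod_{0 \le j<m/2}(X-\mu_j) = \sum_{l} \pi_l X^l .
 \end{displaymath}
 The moments $\Lambda'(X^i) = \sum_l \pi_l \Lambda(X^{i+l})$ $(i<m/2)$ are coefficients of a single product of polynomials.
 Hence the cost satisfies $C(m) \le 2C(m/2)+\tO(m)$, and $C(m) = \tO(m)$.
\end{proof}

We need the following theorem of Kedlaya and Umans \cite[Section~4]{KU}.

\begin{theorem} \label{th-KU}
 Fix $m \ge 1$ and $\delta>0$.
 A polynomial in $m$ variables over $\Z/\rho\Z$, of degree less than $d$ in each variable,
 can be evaluated at $R$ given points in $O\bigl(((d^m+R)\log\rho)^{1+\delta}\bigr)$ bit operations.
\end{theorem}

In our application the coefficients are much shorter than the coordinates of the points.
We take advantage of this by cutting the coordinates into pieces.

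\begin{lemma} \label{lem-integers}
 Fix $m \ge 1$ and $\delta>0$.
 Let $P \in \Z[X_1,\ldots,X_m]$ have degree less than $d$ in each variable and coefficients of absolute value less than $2^{\beta}$.
 Suppose that $\log_2(dL) \le \beta \le L$.
 Then the exact values of $P$ at $R$ given points with integer coordinates in $[0,2^L)$ can be computed in
 \begin{displaymath}
  O\bigl((d^2(d^m\beta+RL))^{1+\delta}\bigr)
 \end{displaymath}
 bit operations.
\end{lemma}
\begin{proof}
 Put $h = \lceil L/\beta \rceil$ and $E = mdh$.
 We write each point as $(\varphi_1(2^{\beta}),\ldots,\varphi_m(2^{\beta}))$,
 where $\varphi_i \in \Z[T]$ has degree less than $h$ and coefficients in $[0,2^{\beta})$.
 The polynomial $\Psi = P(\varphi_1,\ldots,\varphi_m)$ has degree less than $E$,
 and its coefficients are bounded in absolute value by
 \begin{displaymath}
  C = d^m 2^{\beta}(h2^{\beta})^{md} = 2^{O(d\beta)}.
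 \end{displaymath}
 Take a prime $\ell$ with $E<\ell \le 2E$, and let $\rho$ be the least power of $\ell$ greater than $2C$.
 Then $\log\rho = O(d\beta)$.

 For each of the $R$ points, we evaluate $\varphi_1,\ldots,\varphi_m$ modulo $\rho$ at $T = 0,1,\ldots,E-1$.
 This gives $RE$ points of $(\Z/\rho\Z)^m$, at which we evaluate $P$ by a single application of Theorem \ref{th-KU}.
 The differences of $0,1,\ldots,E-1$ are units modulo $\rho$.
 Hence we recover each $\Psi$ modulo $\rho$ by interpolation, and therefore $\Psi$ itself.
 The required value is $\Psi(2^{\beta})$.
 Every step takes $O(S^{1+\delta})$ bit operations, where
 \begin{displaymath}
  S = (d^m+RE)\log\rho = O(d^{m+1}\beta+d^2RL).
 \end{displaymath}
 This proves the lemma.
\end{proof}

Let $g \in \Z[Y]$ be a monic polynomial of degree $f$ with coefficients in $[0,p)$ which is irreducible modulo $p$.
We put
\begin{displaymath}
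 W = \Z_p[Y]/(g), \quad W_N = W/p^NW, \quad r = p^f-1.
\end{displaymath}
Thus $W$ is the ring of integers of the unramified extension of $\Q_p$ of degree $f$,
and it contains the $r$-th roots of unity.
An element of $W_N$ is represented by a polynomial in $Y$ of degree less than $f$ with coefficients in $[0,p^N)$.
If $r \le N$, then $f = O(\log N)$, and an addition or a multiplication in $W_N$ takes $\tO(N)$ bit operations.

\begin{proposition} \label{prop-eval}
 Fix $k \ge 1$ and $\eps>0$, and suppose that $r \le N$.
 Let $P \in \Z[X_1,\ldots,X_k]$ have degree less than $\Delta$ in each variable and coefficients of absolute value less than $2^{\beta}$,
 where $\Delta = O(N)$ and $1 \le \beta = O(N)$.
 Then $P$ can be evaluated at $r$ given points of $W_N^k$ in $O\bigl(N^{\eps}(\Delta^k\beta+rN)\bigr)$ bit operations.
\end{proposition}
\begin{proof}
 We first lower the degree by the inverse Kronecker substitution, as in \cite{KU}.
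 Fix a large integer $e$ and put $d = \lceil \Delta^{1/e} \rceil$.
 Writing the exponents in base $d$, we obtain a polynomial $\tilde{P}$ in $ke$ variables, of degree less than $d$ in each,
 which becomes $P$ when its variables are replaced by $X_i^{d^j}$ $(1 \le i \le k,\ 0 \le j<e)$.
 Note that $d^{ke} = O(\Delta^k)$.

 For each point, we compute these powers of its coordinates in $W_N$ and take their representatives in $\Z[Y]$.
 Substituting them into $\tilde{P}$ gives a polynomial in $\Z[Y]$ of degree $O(df)$.
 Its coefficients have absolute value less than $2^{b-1}$ for some $b = O(dN)$.
 It can therefore be read off from its value at $Y = 2^b$,
 which is the value of $\tilde{P}$ at a point whose coordinates have $L = fb$ bits.
 Reduction modulo $(g,p^N)$ then gives the value of $P$.

 After increasing $\beta$ by $O(\log N)$ and $b$ by $O(N)$ if necessary, we may apply Lemma \ref{lem-integers}.
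 The total cost is
 \begin{displaymath}
  O\bigl((d^2(\Delta^k\beta+rfdN))^{1+\delta}\bigr).
 \end{displaymath}
 Since $d = O(N^{1/e})$, the assertion follows when $e$ is large enough and $\delta$ is small enough.
\end{proof}
%
%
\section{The Newton series} \label{sec-newton}
In this section, we express the Newton series (\ref{eq-Z}) as a constant term.
We denote by $v$ the $p$-adic valuation with $v(p)=1$.
We fix a positive multiple $M$ of $p^3$ and put $c = M/p$, so that $v(c) \ge 2$.
The Bernoulli numbers are defined by $x/(e^x-1) = \sum_j B_jx^j/j!$.

For $t \in \Z_p$, $a \in \Z_p^{\times}$ and $j \ge 0$, we put
\begin{displaymath}
 y = \frac{a}{p}, \quad F_j = (t)_j\,y^{-j}, \quad G_j = \frac{c^jB_j}{j!}.
\end{displaymath}
We have $v(B_j) \ge -1$ by the theorem of von Staudt and Clausen, and $v(j!) \le j-1$ for $j \ge 1$.
Since $G_0=1$, it follows that
\begin{equation} \label{eq-val}
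 v(F_j) \ge j \quad \text{and} \quad v(G_j) \ge j \quad (j \ge 0).
\end{equation}
Hence the series
\begin{displaymath}
 Z(t,a) = \sum_{j=0}^{\infty} F_jG_j
\end{displaymath}
converges in $\Z_p$, and its class modulo $p^n$ depends only on $t$ and $a$ modulo $p^n$.
It interpolates the values of the Bernoulli polynomials $B_k(X) = \sum_j \binom{k}{j}B_jX^{k-j}$:
\begin{equation} \label{eq-interp}
 a^k Z(k,a) = M^k B_k(a/M) \quad (k = 0,1,2,\ldots).
\end{equation}

Let $\calL$ be the ring of the series $\sum_{m \in \Z} h_mx^m$ over $\Q_p$ such that $h_m \to 0$ as $|m| \to \infty$.
The operators $\partial = d/dx$ and $\theta = x\partial$ are derivations of $\calL$,
and the evaluation at a root of unity is a ring homomorphism.

\begin{definition}
 We define elements of $\calL$ by
 \begin{displaymath}
  F = \sum_{j=0}^{\infty} F_jx^{-j}, \quad
  U = \sum_{j=0}^{\infty} G_jx^{j-1} = \frac{c}{e^{cx}-1}, \quad
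  H = xFU = \sum_{m \in \Z} H_mx^m.
 \end{displaymath}
\end{definition}

\begin{proposition} \label{prop-constant}
 We have $H_0 = Z(t,a)$, and $v(H_m) \ge |m|$ for any $m \in \Z$.
\end{proposition}
\begin{proof}
 The coefficient $H_m$ is the sum of $F_jG_l$ over all $j,l \ge 0$ with $l-j=m$.
 This gives the first assertion. The second follows from (\ref{eq-val}), since $j+l \ge |m|$.
\end{proof}

The derivatives of $F$ and $U$ are given by the next two lemmas.

\begin{lemma} \label{lem-F}
 For any integer $k \ge 0$, we have
 \begin{displaymath}
  (\theta+t)_k F = (yx)^kF - \sum_{m=0}^{k-1}(t)_m (yx)^{k-m}.
 \end{displaymath}
\end{lemma}
\begin{proof}
 The operator $(\theta+t)_k$ multiplies $x^{-j}$ by $(t-j)_k$, and $(t)_j(t-j)_k = (t)_{j+k}$.
 Hence the left-hand side equals $\sum_{m \ge k}(t)_m(yx)^{k-m}$.
\end{proof}

For any commutative ring $\calR$, we define the $\calR$-linear mapping $\sigma \colon \calR[\kappa] \to \calR[u]$ by
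\begin{displaymath}
 \sigma\left(\prod_{j=1}^{l}(\kappa+jc)\right) = (-1)^l\, l!\, u^{l+1} \quad (l \ge 0),
\end{displaymath}
and we put $S_e = \sigma(\kappa^e) \in \Z[u]$.

\begin{lemma} \label{lem-U}
 For any integer $e \ge 0$, we have $\partial^e U = S_e(U)$.
 The polynomial $S_e$ has degree $e+1$, and the sum of the absolute values of its coefficients is at most $e!\,(1+c)^e$.
\end{lemma}
\begin{proof}
 We have $\partial U = -U^2-cU$, and so $(\partial+lc)U^l = -l\,U^{l+1}$.
 By induction on $l$, we obtain
 \begin{displaymath}
  \prod_{j=1}^{l}(\partial+jc)\,U = (-1)^l\, l!\, U^{l+1}.
 \end{displaymath}
 The first assertion follows by linearity.
 Since $U$ has a pole at $0$, its powers are linearly independent.
 Therefore $S_0 = u$ and $S_{e+1} = -(u^2+cu)S_e'$, which gives the other assertions.
\end{proof}
%
%
\section{A formula for the Newton series} \label{sec-formula}
In this section, we prove the formula on which the algorithm is based (Theorem \ref{th-formula}).
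Let $r = p^f-1$ be as in Section \ref{sec-poly} and let $D$ be a positive integer. We put
\begin{displaymath}
 Q(X) = \prod_{j=1}^{D}(r^2j^2-X^2).
\end{displaymath}
The following proposition is a $p$-adic version of the trapezoidal rule with derivatives, for which see Kress \cite{Kr}.
Means over roots of unity as a substitute for contour integrals go back to Shnirelman; see \cite[Appendix]{Ko}.

\begin{proposition} \label{prop-quad}
 We have
 \begin{displaymath}
  Z(t,a) \equiv \frac{1}{r\,Q(0)}\sum_{\zeta^r=1}\bigl(Q(\theta)H\bigr)(\zeta) \pmod{p^{r(D+1)}}.
 \end{displaymath}
\end{proposition}
\begin{proof}
 Since $Q(\theta)x^m = Q(m)x^m$, the right-hand side equals
 \begin{displaymath}
  \sum_{k \in \Z}\frac{Q(rk)}{Q(0)}\,H_{rk}.
 \end{displaymath}
 The terms with $1 \le |k| \le D$ vanish. For $|k|>D$, the number
 \begin{displaymath}
  \frac{Q(rk)}{Q(0)} = (-1)^D\binom{|k|-1}{D}\binom{|k|+D}{D}
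 \end{displaymath}
 is an integer. The assertion now follows from Proposition \ref{prop-constant}.
\end{proof}

To eliminate the derivatives, we expand $Q$ in a Newton basis:
\begin{equation} \label{eq-q}
 Q(X) = \sum_{i=0}^{2D} q_i\,(X+t-1)_i .
\end{equation}
The members of this basis are monic in $X$, so $q_i \in \Z[t]$.
By Newton's interpolation formula, we have
\begin{equation} \label{eq-q2}
 q_i = \frac{1}{i!}\sum_{j=0}^{i}(-1)^{i-j}\binom{i}{j}Q(1+j-t).
\end{equation}
In particular, $q_i$ has degree at most $2D-i$ in $t$.

\begin{definition} \label{def-AB}
 For $0 \le e \le 2D$, we put
 \begin{displaymath}
  \alpha_e(T) = \sum_{k=0}^{2D-e}\binom{k+e}{e}q_{k+e}\,T^k,
 \end{displaymath}
 and we denote by $\gamma_e(T)$ the sum of the terms with positive powers of $T$ in
 \begin{displaymath}
  \alpha_e(T)\sum_{m=0}^{2D}(t)_m\,T^{-m}.
 \end{displaymath}
 We define
 \begin{align*}
  A(x,u) &= p^{2D}\sum_{e=0}^{2D}x^{e+1}\,\alpha_e(ax/p)\,S_e(u)\\
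  \intertext{and}
  B(x,u) &= p^{2D}\sum_{e=0}^{2D}x^{e+1}\,\gamma_e(ax/p)\,S_e(u).
 \end{align*}
\end{definition}

Both $\alpha_e$ and $\gamma_e$ have degree at most $2D-e$ in $T$ and at most $2D$ in $t$.
Hence $A$ and $B$ belong to $\Z[a,t,x,u]$, and they have degree at most $2D+1$ in each variable.

\begin{theorem} \label{th-formula}
 For any $t \in \Z_p$ and $a \in \Z_p^{\times}$, we have
 \begin{displaymath}
  Z(t,a) \equiv \frac{1}{p^{2D}\,r^{2D+1}(D!)^2}
  \sum_{\zeta^r=1}\bigl\{A(\zeta,U(\zeta))\,F(\zeta)-B(\zeta,U(\zeta))\bigr\}
 \end{displaymath}
 modulo $p^{r(D+1)}$.
\end{theorem}
\begin{proof}
 By (\ref{eq-q}), we have
 \begin{displaymath}
  Q(\theta)H = x\,Q(\theta+1)(FU) = x\sum_{i=0}^{2D}q_i\,(\theta+t)_i(FU).
 \end{displaymath}
 On a product, $\theta+t$ acts as the sum of $\theta+t$ on the first factor and $\theta$ on the second.
 Since $(\theta)_e = x^e\partial^e$, Vandermonde's identity gives
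 \begin{displaymath}
  (\theta+t)_i(FU) = \sum_{k+e=i}\binom{i}{e}\bigl((\theta+t)_kF\bigr)\,x^e\partial^eU.
 \end{displaymath}
 By Lemmas \ref{lem-F} and \ref{lem-U}, we obtain
 \begin{align*}
  Q(\theta)H &= \sum_{e=0}^{2D}x^{e+1}\bigl\{\alpha_e(yx)F-\gamma_e(yx)\bigr\}S_e(U)\\
  &= p^{-2D}\bigl\{A(x,U)F-B(x,U)\bigr\}.
 \end{align*}
 We substitute this and $Q(0) = r^{2D}(D!)^2$ into Proposition \ref{prop-quad}.
\end{proof}
%
%
\section{The values at roots of unity} \label{sec-values}
In this section, we compute the values of $F$ and $U$ which occur in Theorem \ref{th-formula}.
Let $N$ be an integer such that
\begin{displaymath}
 r \le N \le r^2,
\end{displaymath}
and let $t$ and $a$ be given modulo $p^N$.

The polynomial $g$ is found in $\tO(r)$ bit operations by testing all the monic polynomials of degree $f$ modulo $p$ for irreducibility.
Newton's iteration for the equation $X^r=1$ lifts each non-zero element of $W_1$ to a root of unity.
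Thus all the $r$-th roots of unity are obtained modulo $p^N$ in $\tO(rN)$ bit operations.

The first step in the next proof is the baby-step giant-step method of Chudnovsky and Chudnovsky \cite{CC}.

\begin{proposition} \label{prop-Fvalues}
 The values $F(\zeta)$ $(\zeta^r=1)$ can be computed modulo $p^N$ in $\tO(rN)$ bit operations in total.
\end{proposition}
\begin{proof}
 Note that $y^{-1} = p/a$ belongs to $\Z_p$.
 We expand the polynomial $(X)_r$ by a balanced product and evaluate it at the $r$ points $t-kr$ $(0 \le k<r)$.
 Then the relation
 \begin{displaymath}
  F_{(k+1)r} = y^{-r}(t-kr)_r\,F_{kr}
 \end{displaymath}
 gives $F_{kr}$ for $0 \le k<r$.

 By (\ref{eq-val}), the terms of $F$ with $j \ge r^2$ vanish modulo $p^N$.
 We write the other indices as $j = kr+i$ with $0 \le i,k<r$.
 Since $F_{kr+i} = y^{-i}(t-kr)_i\,F_{kr}$ and $\zeta^r=1$, we have
 \begin{displaymath}
  F(\zeta) \equiv \sum_{i=0}^{r-1}\left\{y^{-i}\sum_{k=0}^{r-1}F_{kr}\,(t-kr)_i\right\}\zeta^{-i} \pmod{p^N}.
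 \end{displaymath}
 The $r$ expressions in braces do not depend on $\zeta$, and they are computed by Lemma \ref{lem-moments}.
 It remains to evaluate one polynomial of degree less than $r$ at the $r$ points $\zeta^{-1} = \zeta^{r-1}$.
 Altogether we have used $\tO(r)$ operations in $W_N$.
\end{proof}

For $U$ we need the exponential function.
We recall the bit-burst method for it, which is due to Brent \cite{Br}; see \cite{CMTV} for the $p$-adic case.

\begin{proposition} \label{prop-Uvalues}
 The values $U(\zeta)$ $(\zeta^r=1)$ belong to $W$, and can be computed modulo $p^N$ in $\tO(rN)$ bit operations in total.
\end{proposition}
\begin{proof}
 Since $v(c) \ge 2$, we have $(e^{c\zeta}-1)/c \equiv \zeta \pmod{p}$.
 Hence this element is a unit of $W$, and its inverse $U(\zeta)$ is obtained from it by Newton's iteration.
 It suffices to compute $e^{c\zeta}$ modulo $p^{N'}$, where $N' = N+v(c)$, in $\tO(N)$ bit operations.

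 Cutting the digits, we write the representative of $c\zeta$ in $W_{N'}$ as $\sum_{i \ge 1}\xi_i$,
 where the coefficients of $\xi_i \in \Z[Y]$ are multiples of $p^{2^i}$ in $[0,p^{2^{i+1}})$.
 There are $O(\log N)$ summands, and $e^{c\zeta} \equiv \prod_i e^{\xi_i}$.
 We have $v(\xi_i^j/j!) \ge 2^{i-1}j$, so the series of $e^{\xi_i}$ may be truncated at $J = \lceil N'/2^{i-1} \rceil$.
 The elements $E_j = j!\sum_{l \le j}\xi_i^l/l!$ of $\Z[Y]/(g)$ satisfy
 \begin{displaymath}
  \begin{pmatrix} E_j \\ \xi_i^j \end{pmatrix}
  = \begin{pmatrix} j & \xi_i \\ 0 & \xi_i \end{pmatrix}
  \begin{pmatrix} E_{j-1} \\ \xi_i^{j-1} \end{pmatrix}.
 \end{displaymath}
 A product of $l$ of these matrices has $2^il(\log N)^{O(1)}$ bits.
 Multiplying along a balanced binary tree, we obtain $E_J$ and $J!$ exactly in $\tO(N)$ bit operations.
 Their quotient gives $e^{\xi_i}$ modulo $p^{N'}$.
\end{proof}
%
%
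\section{The number of the operations} \label{sec-cost}
In this section, we estimate the cost of the formula in Theorem \ref{th-formula}.
We begin with the construction of $A$ and $B$.

\begin{lemma} \label{lem-AB}
 Let $t$ and $a$ be elements of a commutative ring $\calR$.
 Then $A,B \in \calR[x,u]$ can be computed by $\tO(D^2)+O(\log r)$ additions, subtractions and multiplications in $\calR$.
\end{lemma}
\begin{proof}
 The image of $r$ in $\calR$ takes $O(\log r)$ operations.
 We compute $Q$, the numbers $(t)_m$ and Pascal's triangle by $O(D^2)$ operations,
 and the $q_i$ by Proposition \ref{prop-standard} (iii).
 Each $\alpha_e$ then takes $O(D)$ operations, and each $\gamma_e$ takes one multiplication of polynomials of degree $O(D)$.
 Replacing $T^k$ by $a^kp^{2D-k}x^k$, we obtain
 \begin{displaymath}
  p^{2D}\sum_{e=0}^{2D}x^{e+1}\alpha_e(ax/p)\,\kappa^e \quad \text{and} \quad
  p^{2D}\sum_{e=0}^{2D}x^{e+1}\gamma_e(ax/p)\,\kappa^e
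 \end{displaymath}
 without division.
 The polynomials $A$ and $B$ result from applying $\sigma$ to the coefficient of each power of $x$.
 By the definition of $\sigma$, this requires $O(D)$ expansions in a Newton basis, each of which takes $\tO(D)$ operations.
\end{proof}

\begin{lemma} \label{lem-size}
 Fix an integer $a$, and suppose that $r,D \le n$.
 As elements of $\Z[t,x,u]$, the polynomials $A$ and $B$ have coefficients of $O(D\log n)$ bits,
 and they can be computed in $D^4(\log n)^{O(1)}$ bit operations.
\end{lemma}
\begin{proof}
 We denote by $\|\cdot\|$ the sum of the absolute values of the coefficients. It is submultiplicative.
 By (\ref{eq-q2}), we have
 \begin{displaymath}
  \|q_i\| \le 2^{2D}\bigl(r^2D^2+(2D+2)^2\bigr)^D.
 \end{displaymath}
 We also have $\|(t)_m\| = m!$, and $\|S_e\| \le e!\,(1+c)^e$ by Lemma \ref{lem-U}.
 The remaining factors in Definition \ref{def-AB} are $2^{O(D)}$, and there are $O(D^3)$ terms.
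 Hence $\|A\|$ and $\|B\|$ are less than $2^{\beta}$ for an explicit $\beta = O(D\log n)$.

 Since their degrees in $t$ are at most $2D$, the polynomials $A$ and $B$ are determined by their images over the ring
 \begin{displaymath}
  \calR = \Z[t]/(2^{\beta+1},\,t^{2D+1}).
 \end{displaymath}
 An operation in $\calR$ takes $\tO(D\beta)$ bit operations. The assertion follows from Lemma \ref{lem-AB}.
\end{proof}

We can now prove our main theorem.

\begin{theorem} \label{th-main}
 Fix $p$, $M$ and $\eps>0$.\\
 $(\mathrm{i})$ Fix an integer $a$ prime to $p$.
 Given $t \in \Z_p$ modulo $p^n$, we can compute $Z(t,a)$ modulo $p^n$ in $O(n^{8/5+\eps})$ bit operations.\\
 $(\mathrm{ii})$ Given $t \in \Z_p$ and $a \in \Z_p^{\times}$ modulo $p^n$,
 we can compute $Z(t,a)$ modulo $p^n$ in $O(n^{5/3+\eps})$ bit operations.
\end{theorem}
\begin{proof}
 By Section \ref{sec-newton}, we may replace the given elements by integers in $[0,p^n)$.
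 Put $\eta = 3/5$ in the case (i) and $\eta = 2/3$ in the case (ii).
 Let $f$ be the least integer such that $r = p^f-1 \ge n^{\eta}$, and put
 \begin{displaymath}
  D = \lceil n/r \rceil, \quad N = n+4D.
 \end{displaymath}
 Then $r = O(n^{\eta})$, $D = O(n^{1-\eta})$ and $N = O(n)$.
 We may assume that $n$ is so large that $r \le n$ and $N \le r^2$.

 We have $r(D+1) \ge n$, and the denominator in Theorem \ref{th-formula} has valuation $2D+2v(D!) \le 4D$.
 It is therefore enough to compute the sum in that theorem modulo $p^N$.
 By Propositions \ref{prop-Fvalues} and \ref{prop-Uvalues}, all the $F(\zeta)$ and $U(\zeta)$ take $\tO(rn)$ bit operations.
 It remains to find the values of $A$ and $B$.\\
 (i) We compute $A,B \in \Z[t,x,u]$ by Lemma \ref{lem-size}.
 We evaluate them at the $r$ points $(t,\zeta,U(\zeta))$ by Proposition \ref{prop-eval} with
 $k=3$, $\Delta = 2D+2$ and $\beta = O(D\log n)$.
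 Taking $\eps/2$ for $\eps$ in that proposition, we find that the total cost is
 \begin{displaymath}
  O\bigl(n^{\eps}(D^4+rn)\bigr) = O(n^{8/5+\eps}).
 \end{displaymath}
 (ii) We compute $A$ and $B$ over $\calR = \Z/p^N\Z$ by Lemma \ref{lem-AB}, in $\tO(D^2n)$ bit operations,
 and lift their coefficients to $[0,p^N)$.
 We evaluate them at the $r$ points $(\zeta,U(\zeta))$ by Proposition \ref{prop-eval} with
 $k=2$, $\Delta = 2D+2$ and $\beta = O(N)$. The total cost is
 \begin{displaymath}
  O\bigl(n^{\eps}(D^2n+rn)\bigr) = O(n^{5/3+\eps}). \qedhere
 \end{displaymath}
\end{proof}
%
%
\section{The $p$-adic $L$-functions} \label{sec-L}
In this section, we apply Theorem \ref{th-main} (i) to $L_p(s,\chi)$.
We fix a primitive Dirichlet character $\chi$ with values in $\overline{\Q}_p$,
and take for $M$ a common multiple of $p^3$ and the conductor of $\chi$. We put
\begin{displaymath}
 \Phi(s) = (s-1)L_p(s,\chi).
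\end{displaymath}
By \cite[Theorem~5.11]{W}, the function $\Phi$ is analytic on a disc about $0$ of radius greater than $1$,
and so is $L_p(s,\chi)$ itself if $\chi \ne 1$. The same theorem gives
\begin{equation} \label{eq-Wash}
 \Phi(s) = \frac{1}{M}\sum_{\substack{1 \le a \le M\\ p \nmid a}}\chi(a)\,\langle a \rangle^{1-s}\,Z(1-s,a)
 \quad (s \in \Z_p),
\end{equation}
where $\langle a \rangle = a/\omega(a)$.

The $p$-adic logarithm and exponential can be computed modulo $p^n$ in $\tO(n)$ bit operations \cite{CMTV},
and so can $\omega(a)$ by Newton's iteration.
Hence the power $\langle a \rangle^t = \exp(t\log\langle a \rangle)$ takes $\tO(n)$ bit operations
for any $a \in \Z_p^{\times}$ and $t \in \Z_p$.
In the following, an argument $s \in \Z_p$ is given by its first $n+O(1)$ digits.

\begin{corollary} \label{cor-L}
 For any $s \in \Z_p$, the value $(s-1)L_p(s,\chi)$ can be computed modulo $p^n$ in $O(n^{8/5+\eps})$ bit operations.
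 If $\chi \ne 1$, the same holds for $L_p(s,\chi)$. The implied constants do not depend on $s$.
\end{corollary}
\begin{proof}
 The first assertion follows from (\ref{eq-Wash}) and Theorem \ref{th-main} (i), used with the precision $n+v(M)$.

 Let $\chi \ne 1$. The Taylor coefficients of $L_p(s,\chi)$ at $0$ are bounded.
 Hence there is a constant $C$ such that $L_p(s,\chi)$ modulo $p^n$ depends only on $s$ modulo $p^{n+C}$.
 We may thus assume that $s$ is an integer with $1 \le s-1 \le p^{n+C}$.
 Then $v(s-1) \le n+C$, and it suffices to compute $\Phi(s)$ modulo $p^{2n+C}$.
\end{proof}

\begin{corollary} \label{cor-zero}
 $(\mathrm{i})$ Fix $k \ge 0$. For any $s \in \Z_p$, the derivative $\Phi^{(k)}(s)$
 can be computed modulo $p^n$ in $O(n^{8/5+\eps})$ bit operations.\\
 $(\mathrm{ii})$ Suppose that $L_p(s,\chi)$ is not identically zero, and fix a zero $s_0 \in \Z_p$ of it.
 Then $s_0$ can be computed modulo $p^n$ in $O(n^{8/5+\eps})$ bit operations.
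\end{corollary}
\begin{proof}
 (i) Choose a constant $C \ge 0$ such that $p^C\Phi$ has integral Taylor coefficients at $0$, and put $h = p^{n+C}$.
 We may assume that $s$ is an integer in $[0,h)$. Expanding $\Phi$ at $s$, we see that
 \begin{displaymath}
  \Phi^{(k)}(s) \equiv \frac{1}{h^k}\sum_{j=0}^{k}(-1)^{k-j}\binom{k}{j}\Phi(s+jh) \pmod{p^n}.
 \end{displaymath}
 Thus we need only $k+1$ values of $\Phi$ with the precision $n+k(n+C)$.\\
 (ii) We write $\Phi$ in a basis of $\Q_p(\chi)$ over $\Q_p$, and take a coordinate $\varphi$ which is not identically zero.
 Then $\varphi(s_0)=0$, and $s_0$ is a simple zero of $\varphi^{(k)}$ for some $k$.
 We apply Newton's iteration to $\varphi^{(k)}$, starting from a fixed integer sufficiently close to $s_0$.
 It stays in $\Z_p$ and gives $s_0$ modulo $p^n$ after $O(\log n)$ steps.
 Each step needs $\varphi^{(k)}$ and $\varphi^{(k+1)}$ with the precision $n+O(1)$, and these are provided by (i).
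\end{proof}

\begin{corollary} \label{cor-B}
 Given an even integer $k \ge 2$ with $O(n)$ digits, we can compute $B_k$ modulo $p^n$ in $O(n^{8/5+\eps})$ bit operations.
\end{corollary}
\begin{proof}
 For the primitive character $\chi$ attached to $\omega^k$, we have $\Phi(1-k) = (1-p^{k-1})B_k$.
 Only finitely many characters occur, and $1-p^{k-1}$ is a unit. We apply Corollary \ref{cor-L}.
\end{proof}
%
%
\section{Power sums} \label{sec-power}
In this section, we apply Theorem \ref{th-main} (ii) to finite sums whose length and exponent are both exponentially large in $n$.
Negative exponents are allowed, so the result includes harmonic sums of arbitrary order.

\begin{corollary} \label{cor-power}
 Given integers $k$ and $K \ge 1$ with $O(n)$ digits, we can compute
 \begin{displaymath}
  \sum_{\substack{0<m<K\\ p \nmid m}} m^k
 \end{displaymath}
 modulo $p^n$ in $O(n^{5/3+\eps})$ bit operations.
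\end{corollary}
\begin{proof}
 Reducing $k$ modulo $(p-1)p^{n-1}$, we may assume that $0 \le k<p^n$. We take $M = p^3$.
 Let $0<a<M$ be prime to $p$, and let $b$ be the least integer such that $b \ge \max\{a,K\}$ and $b \equiv a \pmod{M}$.
 Since $B_{k+1}(X+1)-B_{k+1}(X) = (k+1)X^k$, the equality (\ref{eq-interp}) gives
 \begin{displaymath}
  \sum_{\substack{0<m<K\\ m \equiv a \bmod M}} m^k
  = \frac{b^{k+1}Z(k+1,b)-a^{k+1}Z(k+1,a)}{M(k+1)}.
 \end{displaymath}
 The denominator has valuation at most $n+3$, so we need the numerator modulo $p^{2n+3}$.
 The powers $b^{k+1} = \omega(b)^{k+1}\langle b \rangle^{k+1}$ and $a^{k+1}$ take $\tO(n)$ bit operations, as noted in Section \ref{sec-L}.
 The two values of $Z$ are given by Theorem \ref{th-main} (ii).
 Summing over the finitely many $a$, we obtain the assertion.
\end{proof}

\end{document}
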